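# Compressed Batches: Training Quantum Neural Networks with Fewer Simulations than Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** State-vector simulators train a quantum neural network by running the circuit at least once for each of the $B$ inputs in a mini-batch. We show that polynomially fewer runs suffice. For a network with $d$ data uploads, any number of observables and any smooth loss, we give an unbiased gradient estimator that uses $O(B^{1-1/(2d)}\log B)$ runs of the trainable circuit. Its variance per parameter is $O(\log B/B)$, within a logarithm of the worst-case sampling variance of the mini-batch itself. The number of runs needed for an $\varepsilon$-accurate gradient thus drops from $\varepsilon^{-2}$ to $\tilde O(\varepsilon^{-2+1/d})$. For a product-state feature map followed by an arbitrary ansatz, the total operation count improves almost quadratically, and the number of runs is optimal up to logarithms among black-box methods.

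## I. Introduction

Most quantum neural networks (QNNs) are designed and trained on classical simulators. The cost of training has three factors: the size $2^n$ of the state vector, the number of gates, and the number of vectors that must pass through those gates in each update. The last factor depends on the number $M$ of observables and on the batch size $B$. We count it in *sweeps*, that is, passes of one vector through the trainable gates.

A mini-batch gradient is itself an estimate of the gradient on the whole data set, with error of order $B^{-1/2}$. Computing it exactly therefore gives more accuracy than training can use. This paper trades that surplus for speed.

**Related Work.** The `qiskit-torch-module` (`qtm`) of Meyer et al. [1] extends the adjoint method [2] to several observables and distributes the inputs over threads. Its gradient computation takes on the order of $BM$ sweeps. Differentiating the scalar loss directly, as in reverse-mode simulators [3], removes the factor $M$.

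More recent work makes each sweep cheaper. Kawase [4] fuses gates in both directions. Following the first power saving for the Fourier transform [5], a layer of single-qubit gates is now known to have a linear circuit of size $O(2^n\sqrt n)$, which is optimal for the Walsh–Hadamard transform (see [6] and its references). All of these leave $\Theta(B)$ sweeps per update.

Farhi and Neven [7] and Dangwal et al. [8] feed superpositions of inputs to a QNN, but in general this changes the loss being optimized. The superposition of [8] also uses an address register, which multiplies the size of a simulated state by $B$.

We build on four ideas from elsewhere.

- Hutch++ [9] estimates a trace with $O(1/\varepsilon)$ matrix-vector products by treating a dominant subspace exactly and probing the rest. For one upload and a linear loss, our estimator is a variant of it.
- Unbiased low-rank approximation is studied in [10], [11]. It has been applied to tensor networks [12] and to backpropagation [13].
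- Bravyi et al. [14], proving a claim of Aaronson and Ambainis [15], estimate amplitudes of $k$-query algorithms on $m$ bits with $O(m^{1-1/k})$ classical queries for fixed $k$ and accuracy. Our exponent has the same form, with low rank in place of sparsity.
- Multilevel Monte Carlo [16] supplies the telescoping sum that we use for nonlinear losses.

**Contribution.** We treat the batch as one $2^n\times B$ matrix and replace it by a random matrix of low rank before each trainable block. We control the resulting noise in three norms at once, which lets us iterate the compression through data re-uploading and through the backward pass. To our knowledge, this is the first method that needs $o(B)$ sweeps for general data and losses with a guaranteed error. It can be combined with any technique that accelerates a single sweep.

| Method | Sweeps per batch | Sweeps for error $\varepsilon$ |
|---|---|---|
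| `qtm` [1] | $BM$ | $M\varepsilon^{-2}$ |
| Reverse mode on the loss [3], [4] | $B$ | $\varepsilon^{-2}$ |
| This work, $d$ uploads | $B^{1-1/(2d)}\log B$ | $\varepsilon^{-2+1/d}\log^2(1/\varepsilon)$ |
| Black-box lower bound, $d=1$ | $\sqrt B$ | $\varepsilon^{-1}$ |

*Tab. I. Orders of growth for fixed $d$. Here $\varepsilon$ is the root-mean-square error per parameter, relative to the gradient on the whole data set. If the first encoding is trainable, our exponents are $1-1/(2d+1)$ and $-2+2/(2d+1)$.*

Sec. II describes the method. Sec. III proves the bounds on variance and cost, together with the lower bounds. Sec. IV discusses limitations. The results are theoretical, and we report no experiments.

## II. Outline of the Method

Let $N=2^n$, and let $\phi_0\in\mathbb C^N$ be a fixed unit vector. For inputs $b=1,\dots,B$ and observables $O_1,\dots,O_M$ of norm at most $1$, the model is

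$$
\psi_b=V_dA_{b,d}\cdots V_1A_{b,1}\phi_0,\qquad f_{bi}=\psi_b^\dagger O_i\psi_b. \tag{1}
$$

The encoding unitaries $A_{b,t}$ depend on the input. The blocks $V_t$ are shared by all inputs and contain $G$ one- and two-qubit gates in total. The case $d=1$ is a feature map followed by an ansatz, and $d>1$ is data re-uploading [17].

Each parameter $\theta_j$ occurs in one gate $e^{-i\theta_jQ/2}$ with $Q$ Hermitian and $\|Q\|_{\rm op}\le1$. This gate may lie in an encoding, where $Q$ may depend on $b$. Trainable scaling of normalized inputs is therefore included. The derivative of any block has norm at most $1/2$, and $|\partial_jf_{bi}|\le1$.

The objective is $\mathcal L=\frac1B\sum_b\ell_b(f_b)$. We call the loss *$\kappa$-regular* if, for all $b$ and all $f,f'\in[-1,1]^M$,

$$
\|\nabla\ell_b(f)\|_1\le\kappa,\qquad
\|\nabla\ell_b(f)-\nabla\ell_b(f')\|_2\le\frac{\kappa}{M}\|f-f'\|_2. \tag{2}
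$$

The mean squared error with targets in $[-1,1]^M$ is $4$-regular. Softmax cross-entropy is $e^2$-regular: its gradient has $1$-norm at most $2$, and its Hessian lies between $0$ and $\operatorname{diag}(p)\preceq(e^2/M)I$, where $p$ is the softmax vector.

We count exact arithmetic operations, including square roots. As usual, diagonalizing a $B\times B$ Hermitian matrix is charged $O(B^3)$. A *call* to $V_t$ does one of three things:

- it applies $V_t$ to a vector;
- it applies $V_t^\dagger$ to a vector;
- given $\lambda$ and $y$, it returns all numbers $\lambda^\dagger(\partial_jV_t)y$ by the adjoint method [2].

A sweep is one call to each block and costs $O(GN)$.

Let $O(HN)$ bound the remaining work for one input. This consists of applying and differentiating its encodings, evaluating $\nabla\ell_b$ and $M$ matrix elements $x^\dagger O_iy$, and applying a linear combination of the $O_i$. For Pauli observables, $H$ is at most of the order of $M$ plus the number of encoding gates.

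If each encoding is a layer of $Z$-rotations and $O_i=Z_i$, then $H=O(d)$. Indeed, the required diagonals are built by repeated doubling, and the $n$ sums $\sum_z(-1)^{z_i}a_z$ by repeated halving, each in $O(N)$ operations.

### A. Handling Multiple Observables in One Pass

For $N\times B$ matrices, write $\langle X,Y\rangle=\operatorname{Tr}X^\dagger Y$. Let $\|X\|$ be the Frobenius norm and $x_b$ the $b$-th column. A *column map* multiplies each column by its own matrix.

Let $A_t$ be the column map with matrices $A_{b,t}$. For real weights $W=(W_{bi})$, let $O_W$ be the column map with matrices $O_{W,b}=\sum_iW_{bi}O_i$. Starting from the matrix $\Psi_0$ with all columns equal to $\phi_0/\sqrt B$, define

$$
\Phi_t=A_t\Psi_{t-1},\quad \Psi_t=V_t\Phi_t,\quad
\Lambda_d=O_W\Psi_d,\quad \Lambda_{t-1}=A_t^\dagger V_t^\dagger\Lambda_t .
$$

Put $F_j(W)=\frac1B\sum_{b,i}W_{bi}\,\partial_jf_{bi}$. The product rule gives the standard reverse-mode formulas

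$$
F_j(W)=
\begin{cases}
2\operatorname{Re}\langle\Lambda_t,(\partial_jV_t)\Phi_t\rangle, & \theta_j\text{ in }V_t,\\
2\operatorname{Re}\langle V_t^\dagger\Lambda_t,(\partial_jA_t)\Psi_{t-1}\rangle, & \theta_j\text{ in }A_t.
\end{cases} \tag{3}
$$

By the chain rule, $\partial_j\mathcal L=F_j(w)$ with $w_b=\nabla\ell_b(f_b)$.

### B. Compression of Batched Inputs

Fix powers of two $K<B$, and set

$$
\tau=B/K,\qquad R=\log_2\tau,\qquad v=\frac{(1+\tau)^{2d-2}}{K^2}. \tag{4}
$$

Let $X=\sum_i\sigma_iu_iz_i^\dagger$ be a singular value decomposition with $\sigma_1\ge\sigma_2\ge\dots>0$. Draw independent uniform phases $\zeta_{ki}\in\{\pm1,\pm\mathrm i\}$. The routine **Compress** returns

$$
\hat X=\sum_{i\le K}\sigma_iu_iz_i^\dagger+\frac1K\sum_{k=1}^K
\Big(\sum_{i>K}\zeta_{ki}\sqrt{\sigma_i}\,u_i\Big)
\Big(\sum_{j>K}\zeta_{kj}\sqrt{\sigma_j}\,z_j\Big)^\dagger \tag{5}
$$

in the factored form $\hat X=YC$, where $Y$ has $2K$ columns. Since $u_i=Xz_i/\sigma_i$, we can write $Y=X\Omega$. Both $\Omega$ and $C$ are obtained from the Gram matrix $X^\dagger X$ in $O(B^3)$ operations.

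Applying $V_t$ to $\hat X$ now takes only $2K$ calls. The routine **Forward** starts from $\hat\Psi_0=\Psi_0$ and computes, for $t=1,\dots,d$,

$$
\hat\Phi_t=Y_tC_t=\text{Compress}(A_t\hat\Psi_{t-1}),\qquad \hat\Psi_t=(V_tY_t)C_t. \tag{6}
$$

Two independent runs, with final columns $\hat x_b$ and $\hat x_b'$, give the output estimates

$$
\hat f_{bi}=B\operatorname{Re}\big(\hat x_b'^{\,\dagger}O_i\hat x_b\big). \tag{7}
$$

On a subset of the batch we use the same $K$ and replace $B$ by the size of the subset.

### C. Unbiased Weights for Nonlinear Losses

Substituting (7) into $\nabla\ell_b$ would introduce a bias. We remove it with nested subsets, on which the compression becomes progressively milder.

Let $\mathcal B_0$ be the whole batch. For $r=0,\dots,R-1$:

1. Compute (7) on $\mathcal B_r$ and clip the results to $[-1,1]$. Let $\hat w_b^{(r)}$ be $\nabla\ell_b$ at the clipped point.
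2. Pair the elements of $\mathcal B_r$ in increasing order. Form $\mathcal B_{r+1}$ by keeping one element of each pair, chosen by a fresh fair coin.

Thus $|\mathcal B_r|=B_r:=B/2^r$. Simulate the $K$ inputs of $\mathcal B_R$ exactly, so that $\hat w_b^{(R)}=w_b$. Finally, set

$$
W_b=\hat w_b^{(0)}+\sum_{r=1}^R2^r\,\mathbf 1[b\in\mathcal B_r]\big(\hat w_b^{(r)}-\hat w_b^{(r-1)}\big). \tag{8}
$$

For a linear loss the weights are known, so we skip this stage and take $W=w$.

### D. The Complete Routine

All random choices are made afresh.

1. Compute $W$.
2. Run Forward and apply $O_W$ to its result. Call this matrix $\hat\Lambda_d$.
3. Run Forward again, storing $Y_t$, $C_t$ and $V_tY_t$.
4. For $t=d,\dots,1$:
   - For $\theta_j$ in $V_t$, output $\hat g_j=2\operatorname{Re}\langle\hat\Lambda_tC_t^\dagger,(\partial_jV_t)Y_t\rangle$. This takes $2K$ calls for all these parameters together.
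   - Compute $YC=\text{Compress}(\hat\Lambda_t)$ and $\hat\Gamma_t=(V_t^\dagger Y)C$.
   - For $\theta_j$ in $A_t$, output $\hat g_j=2\operatorname{Re}\langle\hat\Gamma_t,(\partial_jA_t)\hat\Psi_{t-1}\rangle$, with $\hat\Psi_{t-1}$ from step 3.
   - Set $\hat\Lambda_{t-1}=A_t^\dagger\hat\Gamma_t$.

## III. Performance Guarantees

**Theorem 1.** *Let the loss be $\kappa$-regular, and suppose $v\le1/B$. Then $\mathbb E\hat g=\nabla\mathcal L$, and*

$$
\operatorname{Var}\hat g_j\le232\,\kappa^2Rv
$$

*for every parameter outside $A_1$. For parameters in $A_1$, the bound is multiplied by $1+\tau$.*

*The routine uses at most $(4R+9)K$ sweeps and*

$$
O\big(N\,[\,RKG+B(H+d\mu)\,]\big) \tag{9}
$$

*operations. Here $\mu=B$ with ordinary matrix multiplication, provided $N\ge B^2$. For every $\eta>0$ there is a $k$ such that one can take $\mu=B^\eta$ whenever $N\ge B^k$.*

*For a linear loss, the condition on $v$ is unnecessary, $8K$ sweeps suffice, and the variance bound outside $A_1$ is $8\kappa^2v$.*

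### A. Accuracy of Expectation Values and Gradients

For a random matrix $\hat X$ with target $X$, let $e$ be the vector obtained by stacking the columns of $\hat X-X$. Its *error covariance* is $\Sigma=\mathbb E\,ee^\dagger$. We write $\Sigma_b$ for the diagonal block belonging to column $b$.

**Lemma 1.** *For fixed $X$, the matrix (5) has mean $X$ and satisfies*

$$
\|\Sigma\|_F\le\frac{\|X\|^2}{K},\qquad \|\Sigma\|_{\rm op}\le\frac{\|X\|^2}{K^2},
$$

$$
\operatorname{Tr}\Sigma_b\le\frac{\sqrt B\,\|x_b\|\|X\|}{K},\qquad
\|\Sigma_b\|_F\le\frac{\|x_b\|\|X\|}{K},\qquad
\|\Sigma_b\|_{\rm op}\le\frac{\|x_b\|\|X\|}{K^{3/2}}.
$$

*Proof.* All indices $i,j$ in this proof exceed $K$. Since $|\zeta_{ki}|=1$,

$$
\hat X-X=\sum_{i\ne j}\sqrt{\sigma_i\sigma_j}\,Z_{ij}\,u_iz_j^\dagger,\qquad
Z_{ij}=\frac1K\sum_k\zeta_{ki}\bar\zeta_{kj}.
$$

Because $\mathbb E\zeta=\mathbb E\zeta^2=0$, the variables $Z_{ij}$ with $i\ne j$ are centered and pairwise uncorrelated, with $\mathbb E|Z_{ij}|^2=1/K$.

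The matrices $u_iz_j^\dagger$ are orthonormal, so the nonzero eigenvalues of $\Sigma$ are the numbers $\sigma_i\sigma_j/K$. The first two bounds follow from $\sum_i\sigma_i^2\le\|X\|^2$ and $\sigma_{K+1}\le\|X\|/\sqrt K$.

For a single column,

$$
\Sigma_b\preceq\frac{q_b}{K}\sum_i\sigma_iu_iu_i^\dagger,\qquad q_b=\sum_j\sigma_j|z_j(b)|^2 .
$$

We have $\sum_j\sigma_j^2|z_j(b)|^2\le\|x_b\|^2$ and $\sum_j|z_j(b)|^2\le1$, so Cauchy–Schwarz gives $q_b\le\|x_b\|$. The trace, Frobenius norm and operator norm of $\sum_i\sigma_iu_iu_i^\dagger$ are at most $\sqrt B\|X\|$, $\|X\|$ and $\|X\|/\sqrt K$, respectively. ∎

The noise can have a much larger norm than the signal. What makes it harmless is that it is spread over many directions. To track this through the circuit, put

$$
\gamma_h=\sum_{t=0}^{h-1}(1+\tau)^t\le2(1+\tau)^{h-1},\qquad\gamma_0=0.
$$

Let $X$ be deterministic or a function of $W$. Call $\hat X$ an *$(h,a)$-estimate* of $X$ if $\mathbb E[\hat X\mid W]=X$ and, for every $b$,

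$$
\mathbb E\|\hat x_b\|^2\le\frac{a^2(1+\tau)^h}{B}, \tag{10}
$$

$$
\|\Sigma\|_F\le\frac{a^2\gamma_h}{K},\quad
\|\Sigma\|_{\rm op}\le\frac{a^2\gamma_h}{K^2},\quad
\|\Sigma_b\|_F\le\frac{a^2\gamma_h}{K\sqrt B},\quad
\|\Sigma_b\|_{\rm op}\le\frac{a^2\gamma_h}{K^{3/2}\sqrt B}. \tag{11}
$$

The expectations in (10) and (11) include the randomness of $W$.

**Lemma 2.**

(a) *Applying a fixed unitary column map to an $(h,a)$-estimate and to its target gives an $(h,a)$-estimate.*

(b) *Compressing an $(h,a)$-estimate gives an $(h+1,a)$-estimate of the same target.*

(c) *Let $\hat X$ be an $(h,1)$-estimate of a deterministic $X$, independent of $W$. If $\mathbb E\|O_{W,b}\|_{\rm op}^2\le a^2$ for all $b$, then $O_W\hat X$ is an $(h,a)$-estimate of $O_WX$.*

*Proof.* (a) All the norms are invariant under block-diagonal unitaries.

(b) The new noise has mean zero given $\hat X$ and $W$. Hence the target is unchanged and the covariances add. By (10) and Cauchy–Schwarz,

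$$
\mathbb E\|\hat X\|^2\le a^2(1+\tau)^h,\qquad
\mathbb E\big[\|\hat x_b\|\|\hat X\|\big]\le a^2(1+\tau)^h/\sqrt B.
$$

Average the bounds of Lemma 1 over $\hat X$. Each right-hand side of (11) grows by replacing $\gamma_h$ with $\gamma_h+(1+\tau)^h=\gamma_{h+1}$. The left-hand side of (10) grows by at most $a^2(1+\tau)^h/K=\tau a^2(1+\tau)^h/B$, as required.

(c) Unbiasedness and (10) follow from independence. The new covariance is $\mathbb E[O_W\Sigma O_W^\dagger]$, with $O_W$ viewed as a block-diagonal matrix. It is at most $\|\Sigma\|_{\rm op}\,\mathbb E[O_WO_W^\dagger]\preceq a^2\|\Sigma\|_{\rm op}I$, and the same argument applies to each diagonal block.

Its $(b,b')$ block has Frobenius norm at most

$$
\mathbb E\big[\|O_{W,b}\|_{\rm op}\|O_{W,b'}\|_{\rm op}\big]\,\|\Sigma_{bb'}\|_F\le a^2\|\Sigma_{bb'}\|_F .
$$

This gives both Frobenius bounds. ∎

The next lemma is the reason for keeping the Frobenius norm. The product of two noise terms is governed by that norm, which is far smaller than the trace.

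**Lemma 3.** *Let $\mathbb E[\hat x\mid W]=x$. Let $\hat y$ have mean $y$ and be independent of $(\hat x,W)$. Denote the error covariances by $\Sigma_x$ and $\Sigma_y$. For fixed $T$ with $\|T\|_{\rm op}\le1$, we have $\mathbb E[\hat x^\dagger T\hat y\mid W]=x^\dagger Ty$ and*

$$
\mathbb E|\hat x^\dagger T\hat y-x^\dagger Ty|^2\le
\|\Sigma_x\|_{\rm op}\|y\|^2+\|\Sigma_y\|_{\rm op}\,\mathbb E\|x\|^2+\|\Sigma_x\|_F\|\Sigma_y\|_F .
$$

*Proof.* With $e_x=\hat x-x$ and $e_y=\hat y-y$, the error is

$$
e_x^\dagger Ty+x^\dagger Te_y+e_x^\dagger Te_y .
$$

Each term is centered given $W$. The last two are centered given $(\hat x,W)$, so they are orthogonal to the first. The third is centered given $(\hat y,W)$, so it is orthogonal to the second.

The second moments of the first two terms are bounded by the first two summands in the claim. That of the third is $\operatorname{Tr}(\Sigma_xT\Sigma_yT^\dagger)\le\|\Sigma_x\|_F\|\Sigma_y\|_F$. ∎

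**Lemma 4.** *On any fixed subset of size $B_r$ with $r<R$, the estimates (7) satisfy $\mathbb E(\hat f_{bi}-f_{bi})^2\le12B_rv$.*

*Proof.* First take the whole batch. The matrix $\Psi_0$ is a $(0,1)$-estimate of itself, so by Lemma 2 each run of Forward returns a $(d,1)$-estimate of $\Psi_d$.

Apply Lemma 3 to column $b$ of the two runs, whose target has squared norm $1/B$. Using $K\le B$ and $\gamma_d\ge1$,

$$
\mathbb E(\hat f_{bi}-f_{bi})^2\le\frac{2\sqrt B\,\gamma_d}{K^{3/2}}+\frac{B\gamma_d^2}{K^2}
\le\frac{3B\gamma_d^2}{K^2}\le12Bv .
$$

Passing to a subset replaces $B$ by $B_r$ and can only decrease $\tau$, and hence $v$. ∎

**Lemma 5.** *The weights (8) satisfy $\mathbb EW=w$ and $\operatorname{Var}F_j(W)\le24\kappa^2Rv$. If $v\le1/B$, then also $\mathbb E\|W_b\|_1^2\le26\kappa^2R$ for every $b$.*

*Proof.* For $b\in\mathcal B_r$, put $e_b^{(r)}=w_b-\hat w_b^{(r)}$. Clipping does not increase the distance to $f_b$. So (2) and Lemma 4 give

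$$
M\,\mathbb E\big[\|e_b^{(r)}\|_2^2\mid\mathcal B_r\big]\le12\kappa^2B_rv. \tag{12}
$$

Let $\xi_b^{(r)}$ be $1$ on $\mathcal B_{r+1}$, $-1$ on $\mathcal B_r\setminus\mathcal B_{r+1}$, and $0$ elsewhere. Since $e_b^{(R)}=0$, rearranging (8) gives

$$
W_b-w_b=\sum_{r=0}^{R-1}2^r\xi_b^{(r)}e_b^{(r)}. \tag{13}
$$

The coins at level $r$ are tossed after $e^{(r)}$ is determined. The summands are therefore martingale differences, and $\mathbb EW=w$.

Since $\Pr[b\in\mathcal B_r]=2^{-r}$, orthogonality and (12) yield

$$
M\,\mathbb E\|W_b-w_b\|_2^2\le\sum_r4^r\,2^{-r}\cdot12\kappa^2B_rv=12\kappa^2RBv .
$$

For $v\le1/B$, it follows that $\mathbb E\|W_b\|_1^2\le2\kappa^2+24\kappa^2R\le26\kappa^2R$.

Finally, put $c_b^{(r)}=\sum_ie_{bi}^{(r)}\partial_jf_{bi}$, so that $(c_b^{(r)})^2\le M\|e_b^{(r)}\|_2^2$. By (13),

$$
F_j(W)-F_j(w)=\sum_r\frac1{B_r}\sum_{b\in\mathcal B_r}\xi_b^{(r)}c_b^{(r)}.
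$$

Each pair $\{b,b'\}$ contributes $\pm(c_b^{(r)}-c_{b'}^{(r)})$ with an independent sign. The variance at level $r$ is thus at most $2B_r^{-2}\,\mathbb E\sum_{b\in\mathcal B_r}(c_b^{(r)})^2\le24\kappa^2v$. Summing over $r$ completes the proof. ∎

*Proof of Theorem 1.* Put $a^2=26\kappa^2R$. Since $\|O_{W,b}\|_{\rm op}\le\|W_b\|_1$, Lemmas 2 and 5 give the following estimates.

| Computed matrix | Target | Type |
|---|---|---|
| $\hat\Lambda_t$ | $\Lambda_t$ | $(2d-t,\,a)$ |
| $\hat\Gamma_t$ | $V_t^\dagger\Lambda_t$ | $(2d-t+1,\,a)$ |
| $\hat\Phi_t$ from step 3 | $\Phi_t$ | $(t,\,1)$ |
| $\hat\Psi_{t-1}$ from step 3 | $\Psi_{t-1}$ | $(t-1,\,1)$ |

The first two targets have expected squared norm at most $a^2$, and the last two have norm $1$. Step 3 is independent of $W$ and of the backward matrices.

Each $\hat g_j$ is (3) evaluated on an $(h,a)$-estimate and an $(h',1)$-estimate with $h+h'=2d$. Apply Lemma 3 with $T$ the column map $2\partial_jV_t$ or $2\partial_jA_t$. This gives $\mathbb E[\hat g_j\mid W]=F_j(W)$ and

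$$
\mathbb E\big(\hat g_j-F_j(W)\big)^2\le a^2\,\frac{\gamma_h+\gamma_{h'}+\gamma_h\gamma_{h'}}{K^2}. \tag{14}
$$

Outside $A_1$ we have $h,h'\ge1$, so (14) is at most $8a^2v$. In $A_1$ we have $(h,h')=(2d,0)$, so it is at most $2(1+\tau)a^2v$.

Since $F_j$ is linear and $\mathbb EW=w$, the estimator is unbiased. Adding the variance from Lemma 5 gives $(8\cdot26+24)\kappa^2Rv=232\kappa^2Rv$ outside $A_1$, and at most $1+\tau$ times this in $A_1$. For a linear loss, $W=w$ and we can take $a=\kappa$.

It remains to count operations. Step 1 uses $2R$ runs of Forward with $2K$ sweeps each, and $K$ exact sweeps. Steps 2–4 use $8K$ sweeps. Because $\sum_rB_r\le2B$, the work on individual inputs is $O(BHN)$.

On a subset of size $B_r$, the rest consists of $O(d)$ computations of cost $O(B_r^3)$ and $O(d)$ matrix products. Each product has one dimension $N$ and two dimensions at most $B_r$, so it costs $O(NB_r^2)$ by the ordinary method.

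By Lotti and Romani [18], for every $\eta>0$ there is an integer $k\ge2$ such that a product with dimensions $m,m,m^k$, in any order, costs $O(m^{k+1+\eta})$. If $N\ge B^k$, splitting the long dimension into pieces reduces each of our products to $O(NB_r^{1+\eta})$. Summing over $r$ proves (9). ∎

### B. End-to-End Cost

**Corollary 1.** *Let $B\ge9^d$ be a power of two, and let $A_1$ have no trainable parameters. An unbiased estimate of $\nabla\mathcal L$ with variance $O(\kappa^2\log B/B)$ per parameter can be computed with $O(B^{1-1/(2d)}\log B)$ sweeps.*

*For fixed $d$ and $\kappa$, the gradient on any data distribution can therefore be estimated to root-mean-square error $\varepsilon$ per parameter with $O(\varepsilon^{-2+1/d}\log^2(1/\varepsilon))$ sweeps. If $A_1$ is trainable, the same statements hold with $2d$ replaced by $2d+1$.*

*Proof.* Let $\tau$ be the largest power of two with $1+\tau\le B^{1/(2d)}$. Then $\tau\ge2$ and $\tau\ge B^{1/(2d)}/3$. Hence $K\le3B^{1-1/(2d)}$ and $v\le(1+\tau)^{2d}/B^2\le1/B$, and Theorem 1 applies.

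Drawing the batch independently from the data distribution adds variance at most $\kappa^2/B$. So $B=\Theta(\varepsilon^{-2}\log(1/\varepsilon))$ suffices.

For trainable $A_1$, choose $\tau$ in the same way from $1+\tau\le B^{1/(2d+1)}$. Then $(1+\tau)v\le1/B$. ∎

As an example, take $Z$-rotation encodings and observables $Z_i$ as in Sec. II. Let $d$ be fixed, let $G$ be polynomial in $n$, and let $B\ge G^{2d+1}$ also be polynomial in $n$. By (9), the cost per input is then $O(n^\delta2^n)$ for every $\delta>0$. This is less than the cost of a single exact Walsh–Hadamard layer [6], whatever gates the blocks contain.

For one upload of product states, even the work on individual inputs can be shared.

**Corollary 2.** *Let $d=1$, let the observables be Pauli strings, and let the encoded states be fixed product states given by their single-qubit factors. Suppose $\nabla\ell_b$ can be evaluated in $O(M)$ operations. For every $\eta>0$ there is a $k$ such that, when $N\ge B^k$, the estimate of Corollary 1 costs*

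$$
O\big(\sqrt B\,\log B\,(G+B^\eta M)\,2^n\big)
$$

*operations. Reverse mode on the loss costs $O(B(G+M)2^n)$.*

*Proof.* We never form an $N\times B$ matrix. Take $k\ge14$, and at least as large as in Theorem 1.

*Compression.* The Gram matrix of the encoded states is computed from single-qubit overlaps in $O(nB^2)$ operations. Split the qubits into two halves and write the $b$-th encoded state as $\alpha_b\otimes\beta_b$. Up to normalization, column $c$ of $Y=X\Omega$ is the reshaped matrix $\sum_b\Omega_{bc}\alpha_b\beta_b^{\mathsf T}$. This is a product with dimensions $2^{\lfloor n/2\rfloor},B,2^{\lceil n/2\rceil}$.

By Coppersmith [19], a product with dimensions $B^6,B,B^6$ costs $O(B^{12+\eta})$. Tiling gives $O(NB^\eta)$ per column, and hence $O(NKB^\eta)$ for $Y$.

*Outputs.* Let two runs end with factorizations $\tilde YC$ and $\tilde Y'C'$, where $\tilde Y=V_1Y$ and $\tilde Y'=V_1Y'$. On the whole batch,

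$$
\hat f_{bi}=B\operatorname{Re}\big(c_b'^{\,\dagger}(\tilde Y'^\dagger O_i\tilde Y)c_b\big),
$$

and subsets are treated in the same way. By [18], the $M$ inner matrices cost $O(MNK^{1+\eta})$ together. The remaining $O(MBK^2)$ operations are of lower order.

*Gradient.* Let $\tilde Y'C'$ be the result of step 2, and let $D_i=\operatorname{diag}(W_{bi})_b$. Then

$$
\hat\Lambda_1C_1^\dagger=\sum_iO_i\tilde Y'\,(C'D_iC_1^\dagger),
$$

which also costs $O(MNK^{1+\eta})$. No backward compression is needed, since $A_1$ has no parameters.

The $K$ exact simulations cost $O(K(G+M)N)$. There are $O(\log B)$ runs of Forward, and $K\le3\sqrt B$. ∎

### C. Lower Bounds

We now show that combining inputs is necessary, and that for one upload our method is essentially optimal. Both statements concern algorithms that learn about the trainable block only from the results of calls. Part (b) is a version, for unitaries, of the known $1/\varepsilon$ barrier in trace estimation [9].

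**Theorem 2.** *Let $B$ be a power of two and $n\ge1+\log_2B$. There is a family of instances with $d=1$, product-state inputs, one Pauli observable, one parameter and $\ell_b(f)=f$, on which the worst-case mean squared error for $\partial_\theta\mathcal L$ is at least:*

(a) *$1/(2B)$, for every algorithm that simulates at most $B/2$ adaptively chosen inputs individually and makes no other calls;*

(b) *$1/(256q^2)$, for every algorithm that makes $q$ adaptive calls on arbitrary vectors, where $1\le q\le B/4$.*

*Proof.* Let $m\le B$ be a power of two and $U$ an $m\times m$ unitary. Extend $U$ by the identity to an operator on $n-1$ qubits. Take

$$
V_1=(e^{-\mathrm i\theta\sigma^z/2}\otimes I)\big(|0\rangle\langle0|\otimes I+|1\rangle\langle1|\otimes U\big).
$$

Let the inputs be $|+\rangle|b\bmod m\rangle$, and measure $\sigma^y$ on the first qubit. With indices taken modulo $m$, we get $f_b=\operatorname{Im}(e^{\mathrm i\theta}U_{bb})$. At $\theta=0$, therefore,

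$$
\partial_\theta\mathcal L=\operatorname{Re}\operatorname{Tr}U/m.
$$

Every call can be answered with one product by $U$ or $U^\dagger$. We draw $U$ at random, so it suffices to consider deterministic algorithms and to bound the variance conditional on their observations.

(a) Take $m=B$, and let $U$ be diagonal with independent uniform signs. Simulating input $b$, forward or backward, reveals only $U_{bb}$. At least $B/2$ signs remain unseen. The conditional variance is at least $(B/2)/B^2$.

(b) Let $m$ be the power of two with $4q\le m<8q$, and let $U$ be Haar distributed. After the calls, $U$ is known on a subspace $\mathcal X$ of dimension $q'\le q$, with image $\mathcal Y$. Conditionally on the observations,

$$
U=U\Pi_{\mathcal X}+E_{\mathcal Y}U'E_{\mathcal X}^\dagger .
$$

Here $E_{\mathcal X}$ and $E_{\mathcal Y}$ are isometries onto $\mathcal X^\perp$ and $\mathcal Y^\perp$, and $U'$ is Haar distributed in dimension $m-q'$. This follows by induction on the calls: a Haar unitary conditioned on its value, or that of its inverse, at one vector remains Haar between the orthogonal complements.

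The unknown part of the trace is $\operatorname{Tr}(U'E_{\mathcal X}^\dagger E_{\mathcal Y})$. It has mean zero and second absolute moment

$$
\frac{\|E_{\mathcal X}^\dagger E_{\mathcal Y}\|_F^2}{m-q'}
=\frac{\operatorname{Tr}(\Pi_{\mathcal X^\perp}\Pi_{\mathcal Y^\perp})}{m-q'}
\ge\frac{m-2q'}{m}\ge\frac12 .
$$

Its law is invariant under multiplication by a phase, so its real part has variance at least $1/4$. The error is therefore at least $1/(4m^2)\ge1/(256q^2)$. ∎

Taking $B$ of order $\varepsilon^{-2}$ in (a) shows that simulating inputs one at a time requires $\Omega(\varepsilon^{-2})$ sweeps. Part (b) shows that every black-box method requires $\Omega(\varepsilon^{-1})$. For $d=1$, Theorem 1 matches the latter up to a constant for linear losses, and up to logarithms for all regular losses.

## IV. Discussion and Broader Scope

At the accuracy that sampling already imposes, the simulation of a batch does not need one sweep per input. For every fixed number of uploads, the number of sweeps is a power of $B$ below one and is independent of the number of observables. The estimator is unbiased for the original loss, so it can serve as the stochastic gradient in existing optimizers. The blocks $V_t$ are only called on ordinary state vectors, so the threading of [1], gate fusion [4] and fast transforms [6] remain applicable.

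The result has four limitations.

- It estimates the gradient of the loss. It does not return the exact array of per-input Jacobians that `qtm` provides.
- The variance bounds are worst-case bounds. If the per-input gradients have variance $\sigma^2$, matching the actual mini-batch error through Theorem 1 leaves a gain of about $(\sigma^2B)^{1/(2d)}$, up to constants and logarithms. No gain is guaranteed when $\sigma^2\lesssim1/B$, as on a barren plateau.
- The gain shrinks as $d$ grows and is asymptotic in $B$. The method suits large batches with few uploads and deep trainable blocks. We claim no speed-up at the batch size $48$ used in [1].
- The bounds with $B^\eta$ rely on fast rectangular matrix multiplication. The sweep counts and variance bounds do not.

For $d\ge2$, a gap remains between the lower bound $\varepsilon^{-1}$ and the upper bound $\tilde O(\varepsilon^{-2+1/d})$. The analogy with query complexity [14], [15] suggests that the upper bound is the right one, but we have not proved this.
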